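# Heterogeneous Elasticities, Extrapolation, and Retransformation at the Parametric Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Pricing and tax decisions depend on the elasticity of an aggregate at a particular price. When units have heterogeneous constant elasticities, this aggregate elasticity is an unknown function of price. We show that the function can be estimated at rate root-$n$, including at prices outside the support of the data, with no parametric or smoothness restriction on heterogeneity. The estimator is built from ordinary least squares regressions. We also find exactly where this rate is possible. Scale observed log prices to fill $[-1,1]$, and let outcomes have bounded moments of order $\pm\kappa$. The elasticity of the power mean of order $\phi$ at log price $t$ is root-$n$ estimable if and only if $|\phi|<\kappa/2$ and $|t|\sin(\pi|\phi|/\kappa)<1$. With Gaussian or bounded coefficients, every price qualifies. Strictly beyond this frontier, every estimator loses a power of $n$. We obtain the corresponding estimator and frontier for endogenous prices, using a control function without common support.

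## 1 Introduction

A firm choosing a price, or a government choosing a tax, needs the elasticity of an aggregate at the value it is considering. Often that value has never been tried.

Munroe, Newton and Shah (2026), henceforth MNS, study this quantity in the model

$$\log Y_i(t)=a_i+\varepsilon_i t,\tag{1}$$

where $t$ is the log price and the joint distribution of $(a_i,\varepsilon_i)$ is unrestricted. The power mean of order $\phi$ has elasticity

$$\theta_\phi(t)=\frac{\mathbb E[\varepsilon\,Y(t)^\phi]}{\mathbb E[Y(t)^\phi]}.$$

A log-log regression estimates $\theta_0$, whereas a monopolist needs $\theta_1(t)$. MNS show that these curves, together with the level of the power mean, are sufficient statistics for a class of decision problems. Their root-$n$ estimators target only the average of $\theta_1$ over observed prices. For the curve itself, they report no improvement on nonparametric rates.

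We show that the whole curve can be estimated at the parametric rate. To see why, expand

$$\mathbb E[Y(t)]=\sum_{k\ge0}\frac{\mathbb E[(\log Y(t))^k]}{k!}.\tag{2}$$

Under (1), the $k$th term is exactly a polynomial of degree $k$ in $t$, so a least squares regression estimates it without approximation error. The sampling error of a polynomial regression grows geometrically in $k$ when we extrapolate. If outcomes have light tails, the factorial outweighs this growth and the errors are summable. No bias has to be traded against variance.

Many economic outcomes have Pareto tails, and then (2) is no longer the best expansion. We replace it with one that is optimal. Our main result, Theorem 2.7, gives a closed-form frontier. Inside it, our estimator is root-$n$ consistent and asymptotically normal as a process in $(\phi,t)$. Outside it, no estimator attains that rate, even if individual elasticities are known to lie in an arbitrarily short interval.

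The method extends to endogenous prices. In the additive control function model of MNS, we estimate the curve at rate root-$n$ without common support. The first stage is the only function that needs a flexible learner.

Section 2 presents the model and the frontier, and Section 3 discusses their economic content. Section 4 treats identification with control variables. Section 5 gives the estimators, and Section 6 concludes. Proofs are in the Appendix.

### 1.1 Motivating Example: A Pricing Experiment

A retailer randomises log prices uniformly within $0.1$ of the current level and observes each customer once. It wants the elasticity of total demand at a log price $0.2$ above the current level. In our units, $\phi=1$ and $t=2$.

Suppose purchases have bounded moments of order $\pm\kappa$ at the experimental prices. Inside the experimental range, root-$n$ estimation is possible exactly when $\kappa>2$. At $t=2$, the condition is $2\sin(\pi/\kappa)<1$, that is, $\kappa>6$. If the coefficients are Gaussian, the rate is root-$n$ at every price, and the retailer need not know that they are Gaussian.

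### 1.2 Related literature

Duan (1983) corrects retransformation bias when errors are independent of regressors. Manning (1998) and Ai and Norton (2008) allow dependence. MNS give the bias an economic interpretation and estimate the average arithmetic elasticity by debiased machine learning. Their estimator tolerates departures from (1). Ours relies on (1) and recovers the curve.

Regressing powers of the outcome to estimate moments of random coefficients goes back to Hildreth and Houck (1968) and Beran and Hall (1992). The underlying restrictions are the Helgason–Ludwig conditions of tomography (Natterer, 1986). Botosaru and Powell (2026) give root-$n$ estimators for moments of a fixed order.

Features that involve all moments are usually harder. With bounded regressors, Gaillac and Gautier (2022) find logarithmic minimax rates for the coefficient density under ordinary smoothness. Escanciano (2023) shows that its distribution function and quantiles have infinite efficiency bounds. Power means also involve all moments. To our knowledge, their root-$n$ estimability and the frontier are new.

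Without (1), a dose-response curve is not root-$n$ estimable even at an observed treatment level (Kennedy et al., 2017). Extrapolating a noisy analytic function costs a fractional power of the noise level (Demanet and Townsend, 2019). We avoid both losses by using regressions of many transformations of $Y$. Changing variables to improve the convergence of a series is a classical device, used for statistical extrapolation by Efron and Thisted (1976).

Imbens and Newey (2009) identify average structural functions under common support. Masten and Torgovitsky (2016) and Newey and Stouli (2021) relax this condition when the outcome is linear in finitely many random coefficients. Here the outcome is exponential in the coefficients, so no finite set of their moments determines its mean.

## 2 Model

### 2.1 Primitives

We allow $t\in\mathbb R^d$. The first coordinate is the log of the variable of interest, and the others are further prices or controls. Affine rescaling of a coordinate changes only the units of its elasticity. We therefore normalise the range of the data to $S=[-1,1]^d$.

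**Assumption 2.1 (Heterogeneous elasticities).** $L(t):=\log Y(t)=a+\varepsilon^\top t$ for all $t\in\mathbb R^d$, where $(a,\varepsilon)$ has an unknown distribution $F$.

**Assumption 2.2 (Design).** We observe $n$ i.i.d. copies of $(Y,T)$, where $Y=Y(T)$ and $T$ is independent of $(a,\varepsilon)$. The law $\mu$ of $T$ is supported on $S$ and has a density bounded below by $c_0>0$ there.

**Assumption 2.3 (Tails).** $\sup_{t\in S}\mathbb E\,e^{\kappa|L(t)|}\le B$ for some $\kappa>0$ and $B>1$.

Assumption 2.3 bounds the moments of order $\pm\kappa$ at observed prices only. The distribution $F$ need not have a density, and its coordinates may be arbitrarily dependent. If the design has a larger support, our estimators apply after discarding observations outside a box.

**Definition 2.4 (Power-mean elasticity).**
$$G(\phi,t)=\mathbb E[Y(t)^\phi],\qquad N(\phi,t)=\mathbb E[\varepsilon_1Y(t)^\phi],\qquad \theta_\phi(t)=N(\phi,t)/G(\phi,t).$$

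**Definition 2.5 (Extrapolation index).** For $|\phi|<\kappa$ and $\bar t=\max(1,|t|_\infty)$, let
$$u(\phi)=\tan\frac{\pi\phi}{2\kappa},\qquad \rho(t)=\bar t+\sqrt{\bar t^{\,2}-1},\qquad \gamma(\phi,t)=|u(\phi)|\,\rho(t).$$

Since $2|u|/(1+u^2)=\sin(\pi|\phi|/\kappa)$ and $2\rho/(1+\rho^2)=1/\bar t$,

$$\gamma(\phi,t)<1\quad\Longleftrightarrow\quad |\phi|<\frac\kappa2\ \text{ and }\ |t|_\infty\sin\frac{\pi|\phi|}{\kappa}<1.\tag{3}$$

### 2.2 Results

Define polynomials $P_k$ of degree $k$ by

$$\exp\Big(\frac{2\kappa}{\pi}\,l\arctan z\Big)=\sum_{k\ge0}P_k(l)z^k,\qquad |z|<1.\tag{4}$$

These are rescaled Mittag-Leffler polynomials with imaginary argument. They satisfy $P_0=1$, $P_1(l)=2\kappa l/\pi$ and $(k+1)P_{k+1}=P_1P_k-(k-1)P_{k-1}$. As $\kappa\to\infty$, $u(\phi)^kP_k(l)$ tends to the Taylor term $(\phi l)^k/k!$.

Let $\Pi_k$ be the polynomials on $\mathbb R^d$ of total degree at most $k$. Let $b_k$ stack an $L^2(\mu)$-orthonormal basis of $\Pi_k$, and put $K_k(t,\tau)=b_k(t)^\top b_k(\tau)$. Write $\partial_1$ for the derivative in $t_1$. For $k\ge1$, let $\omega_k(\phi)=u(\phi)^k/\phi$, extended continuously to $\phi=0$. We often omit the arguments of $u,\omega_k,\rho$ and $\gamma$.

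**Proposition 2.6 (Retransformation series).** *Suppose Assumptions 2.1–2.3 hold and $\gamma(\phi,t)<1$.*

*(i) The function $m_k(t)=\mathbb E P_k(L(t))$ belongs to $\Pi_k$, and $\mathbb E[P_k(\log Y)\mid T]=m_k(T)$. The quantities $G$ and $N$ are finite, and*
$$G(\phi,t)=\sum_{k\ge0}u^km_k(t),\qquad N(\phi,t)=\sum_{k\ge1}\omega_k\,\partial_1m_k(t).$$

*(ii) The random variables*
$$\psi=\sum_{k\ge0}u^kK_k(t,T)P_k(\log Y),\qquad \psi^*=\sum_{k\ge1}\omega_k\,\partial_1K_k(t,T)P_k(\log Y)$$
*have finite variance and satisfy*
$$\mathbb E[\psi\mid a,\varepsilon]=Y(t)^\phi,\qquad \mathbb E[\psi^*\mid a,\varepsilon]=\varepsilon_1Y(t)^\phi.$$

Part (ii) holds unit by unit. When the design is known, one observation at a random price gives an unbiased, finite-variance estimate of that unit's outcome at the counterfactual price $t$.

We now show that the condition $\gamma<1$ is a property of the problem itself. Fix $\mu,\kappa,B,t$ and $|\phi|<\kappa$. Let $\mathcal F$ contain all $F$ that satisfy Assumption 2.3 and for which $\theta_\phi(t)$ is defined. For any $\bar\varepsilon>0$, let $\mathcal F_{\bar\varepsilon}$ be the subclass with $|\varepsilon|_\infty\le\bar\varepsilon$ almost surely. The minimax error over a class $\mathcal C$ is

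$$R_n(\mathcal C)=\inf\Big\{r:\ \inf_{\hat\theta}\sup_{F\in\mathcal C}\Pr\nolimits_F\big(|\hat\theta-\theta_\phi(t)|>r\big)\le\tfrac14\Big\}.$$

**Theorem 2.7 (The root-$n$ frontier).** *Suppose Assumptions 2.1 and 2.2 hold.*

*(i) If $\gamma<1$, then $R_n(\mathcal F)$ and $R_n(\mathcal F_{\bar\varepsilon})$ are both of exact order $n^{-1/2}$.*

*(ii) If $\gamma>1$, there is $\delta>0$ such that $R_n(\mathcal F)\ge n^{-1/2+\delta}$ for all large $n$.*

*(iii) If $\gamma>1$, then $\sqrt n\,R_n(\mathcal F_{\bar\varepsilon})\to\infty$. If also $|\phi|<\kappa/2$, then*
$$R_n(\mathcal F_{\bar\varepsilon})=n^{-1/2}\,\gamma^{(1+o(1))\log n/(2\log\log n)}.$$

*(iv) If $\gamma=1$ and $d=1$, then $\sqrt n\,R_n(\mathcal F_{\bar\varepsilon})\to\infty$.*

*The upper bounds do not use knowledge of $\mu$. The lower bounds hold even when $\mu$ is known.*

With a single regressor, therefore, (3) is necessary and sufficient for root-$n$ estimation in either class. The distributions used for (ii) have uniformly bounded $G$ and $N$, so the loss does not come from an exploding target.

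## 3 Discussion

At observed prices, condition (3) reduces to $|\phi|<\kappa/2$. This is essentially the requirement that a sample mean of $Y^\phi$ have finite variance. A continuous design thus delivers the elasticity at each price at the same rate as a simple mean. The rate does not deteriorate with the fixed dimension $d$.

Outside the data, the reach of an experiment is $1/\sin(\pi|\phi|/\kappa)$ times its half-width. For small $|\phi|$, this is about $\kappa/(\pi|\phi|)$. A planner who cares about typical outcomes can therefore extrapolate further than a monopolist who cares about totals. Bounding the individual elasticities does not move the frontier, although it reduces the cost of crossing it.

Two qualifications matter. The asymptotic variance can be large near the frontier, so the rate alone does not guarantee precision. Extrapolation also takes Assumption 2.1 literally at unobserved prices.

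Uniform estimation of the curve carries over to decisions.

**Corollary 3.1 (Monopoly pricing).** *Let $d=1$ and suppose Assumptions 2.1–2.3 hold. Let price be $p_0e^{ht}$, marginal cost be $c$, and profit be $\Phi(t)=(p_0e^{ht}-c)G(1,t)$. Let $I$ be a compact interval on which $\gamma(1,t)<1$. Suppose $\Phi$ has a unique maximiser $t^*$ on $I$, which is interior and has $\Phi''(t^*)<0$. If $\hat t$ maximises profit over $I$ with $G$ replaced by the estimator of Section 5.1, then*
$$\hat t-t^*=O_p(n^{-1/2}),\qquad \Phi(t^*)-\Phi(\hat t)=O_p(n^{-1}).$$

The monopolist attains the regret rate of a correctly specified parametric model, even when the optimal price was never tried.

## 4 Identification

Under random assignment, Proposition 2.6 identifies the curve constructively. Under endogeneity, MNS show that an independent instrument alone does not identify it, while a triangular first stage does. The next result gives a formula for any control variable $V$. It requires only that the treatment vary over some interval given $V$.

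**Proposition 4.1 (Control variables without common support).** *Let $d=1$, let Assumption 2.1 hold, and let $T$ be independent of $(a,\varepsilon)$ given $V$. Suppose $T=c(V)+h(V)W$, where $h$ is positive and bounded away from zero. Suppose that, given $V$, the variable $W$ is supported on $[-1,1]$ with density at least $c_0$ there. Suppose also that $(a+\varepsilon c(V),\varepsilon h(V))$ satisfies Assumption 2.3.*

*Put $t_V=(t-c(V))/h(V)$, and let $K_k(\cdot,\cdot\mid V)$ be the kernel of the conditional law of $W$. If $\operatorname{ess\,sup}\gamma(\phi,t_V)<1$, then*
$$G(\phi,t)=\mathbb E\sum_{k\ge0}u^kK_k(t_V,W\mid V)P_k(\log Y),$$
$$N(\phi,t)=\mathbb E\Big[\frac1{h(V)}\sum_{k\ge1}\omega_k\,\partial_1K_k(t_V,W\mid V)P_k(\log Y)\Big],$$
*and both integrands have finite variance.*

The price $t$ may lie outside the conditional support for every value of $V$. The result covers selection on observables and nonseparable triangular models.

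## 5 Estimation

Let $J=\lceil(\log n)^2\rceil$, and write $\mathbb E_n$ for a sample mean. The researcher supplies any $\kappa$ for which Assumption 2.3 holds and the target lies inside the frontier. The truncation at $J$ discards a geometrically small remainder.

### 5.1 Ordinary estimator

1. For $k=0,\dots,J$, regress $P_k(\log Y_i)$ on the monomials in $T_i$ of degree at most $k$. Call the fitted polynomial $\hat m_k$.
2. Set
$$\hat G=\sum_{k=0}^Ju^k\hat m_k(t),\qquad \hat N=\sum_{k=1}^J\omega_k\,\partial_1\hat m_k(t),\qquad \hat\theta_\phi(t)=\hat N/\hat G.$$

The same regressions serve every $(\phi,t)$. At $\phi=0$, the estimator is exactly the log-log OLS slope.

Put $e_k=P_k(\log Y)-m_k(T)$ and

$$\xi(\phi,t)=\frac1{G}\sum_{k\ge1}\big[\omega_k\,\partial_1K_k(t,T)-\theta_\phi(t)\,u^kK_k(t,T)\big]e_k.$$

Let $\hat\xi$ be its sample analogue, truncated at $J$. It uses $\hat G$, $\hat\theta_\phi(t)$, the regression residuals, and the kernels of the empirical distribution of $T$.

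**Theorem 5.1 (Asymptotic normality).** *Suppose Assumptions 2.1–2.3 hold, and let $\mathcal K$ be a compact subset of the region (3). Then*
$$\sup_{\mathcal K}\big|\hat\theta_\phi(t)-\theta_\phi(t)-\mathbb E_n\xi(\phi,t)\big|=o_p(n^{-1/2}),$$
*and $\sqrt n(\hat\theta-\theta)$ converges weakly in $C(\mathcal K)$ to a centred Gaussian process with the covariance of $\xi$. At each point, $\mathbb E_n\hat\xi^2\to_p\mathbb E\xi^2$. The errors of $\hat G$, $\hat N$ and $\hat\theta$ are $O_p(n^{-1/2})$ uniformly over $\mathcal K$ and over all $F$ satisfying Assumption 2.3.*

When $\mathbb E\xi^2>0$, the usual normal interval with standard error $(\mathbb E_n\hat\xi^2/n)^{1/2}$ is asymptotically valid.

### 5.2 Instrumental variables estimator

Let $d=1$, and keep Assumption 2.1. We now observe i.i.d. copies of $(Y,T,Z)$, with $Y=Y(T)$.

**Assumption B1 (First stage).** $T=g(Z)+V$, where $Z$ is independent of $(a,\varepsilon,V)$, $\mathbb EV=0$ and $|V|\le\bar v$.

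**Assumption B2 (Range and tails).** The law $\mu$ of $W=g(Z)$ is supported on $[-1,1]$ with density at least $c_0$ there. The pair $(a+\varepsilon V,\varepsilon)$ satisfies Assumption 2.3.

**Assumption B3 (First-stage rate).** An estimator $\hat g$, independent of the sample, satisfies $\|\hat g-g\|_\infty=O_p(n^{-\delta})$ and $\|\hat g-g\|_{L^2}=O_p(n^{-1/4-\delta})$ for some $\delta\in(0,1/4]$.

The unit of $t$ is now half the range over which the instrument moves the price, and $\bar v$ may be much larger than one. The relevant index is
$$\gamma_{IV}=|u(\phi)|\,\rho(|t|+\bar v).$$

The estimator has three steps.

1. Compute $\hat W_i=\hat g(Z_i)$.
2. Regress $T_i$ on the polynomials of degree at most $2J$ in $\hat W_i$. Call the fitted values $\tilde W_i$ and the residuals $\tilde V_i$.
3. Let $\tilde K_k$ be the kernel of the empirical distribution of $\tilde W_i$. Set $\hat\theta_\phi(t)=\hat N/\hat G$, where
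$$\hat G=\mathbb E_n\sum_{k=0}^Ju^k\tilde K_k(t-\tilde V,\tilde W)P_k(\log Y),\qquad \hat N=\mathbb E_n\sum_{k=1}^J\omega_k\,\partial_1\tilde K_k(t-\tilde V,\tilde W)P_k(\log Y).$$

Step 2 removes the first-order bias from $\hat g$, in the spirit of the targeting step of van der Laan and Rubin (2006). It works because the required correction is itself a polynomial in $W$.

To state the limit, define
$$A_k=\mathbb E\big[b_k(W)b_k(t-V)^\top P_k(\log Y)\big],$$
$$\Psi_k(w)=b_k(t-T+w)^\top b_k(w)P_k(\log Y)-b_k(w)^\top A_kb_k(w),$$
$$\zeta_k=\Psi_k(W)+\mathbb E[\Psi_k'(W)\mid Z]\,V.$$
Define $\zeta_k^*$ in the same way, replacing $b_k(t-V)$ and $b_k(t-T+w)$ by the derivative $b_k'$ at those points. Put
$$\xi_{IV}=\frac1G\sum_{k\ge1}\big(\omega_k\zeta_k^*-\theta_\phi(t)u^k\zeta_k\big).$$

**Theorem 5.2 (Asymptotic normality and frontier, IV).** *Suppose Assumptions 2.1 and B1–B3 hold and $|\phi|<\kappa$.*

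*(i) If $\gamma_{IV}<1$, then $\mathbb E\xi_{IV}^2<\infty$ and*
$$\sqrt n\big(\hat\theta_\phi(t)-\theta_\phi(t)\big)=\sqrt n\,\mathbb E_n\xi_{IV}+o_p(1)\ \Rightarrow\ \mathcal N(0,\mathbb E\xi_{IV}^2).$$
*The sample analogue of the variance is consistent when the conditional means in $\zeta_k$ and $\zeta_k^*$ are estimated by polynomial regressions of degree $2k$ on $\tilde W$.*

*(ii) If $\gamma_{IV}\ge1$, no estimator is uniformly root-$n$ consistent over the distributions satisfying B1 and B2, even when $g$ is known.*

If all moments of $Y^{\pm1}$ are bounded given $Z$, then $\kappa$ can be chosen to make $\gamma_{IV}<1$ at any price, however short the instrument's range. No auxiliary sample is needed in practice. One can fit $\hat g$ on each half of the data, apply the estimator to the other half, and average. The linear expansion then holds for the full sample.

## 6 Conclusion

In the heterogeneous elasticities model, the curves that decision makers need can be estimated at the parametric rate, within the data and beyond it. The reach of this extrapolation is given by an explicit function of the tail index of outcomes. The same principle applies with an instrument of limited range.

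We have established optimal rates, but not the smallest asymptotic variance. The model is overidentified, so the variance of our estimator can probably be reduced. We also leave open the exact exponent in Theorem 2.7(ii), the boundary case when $d>1$, and estimation with an unknown nonseparable first stage.

## Appendix A: Proofs

### A.1 Preliminaries

Positive constants $c$ and $C$ may change from line to line and do not depend on $n$ or $k$. Write $\|q\|=\max_S|q|$, and let $\mathrm{Ch}_k$ be the Chebyshev polynomial of degree $k$. We choose the bases $b_k$ to be nested.

We use two classical inequalities (Rivlin, 1990). If a univariate polynomial $q$ of degree at most $k$ is bounded by one on $[-1,1]$, then $|q(y)|\le\mathrm{Ch}_k(|y|)$ for real $|y|\ge1$, and $|q'|\le k^2$ on $[-1,1]$.

**Lemma A.1.** *For $q\in\Pi_k$ and $t\in\mathbb R^d$,*
$$|q(t)|\le\rho(t)^k\|q\|,\qquad \|\partial_1q\|\le k^2\|q\|,\qquad \|q\|\le C(k+1)^d\|q\|_{L^2(\mu)}.$$
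*Consequently, $|b_k(t)|\le C(k+1)^d\rho(t)^k$ and $|\partial_1b_k(t)|\le C(k+1)^{d+2}\rho(t)^k$.*

*Proof.* For the first bound, restrict $q$ to the line through $0$ and $t$, and use $\mathrm{Ch}_k(\bar t)\le\rho(t)^k$. For the second, restrict $q$ to lines parallel to the first axis.

For the third, expand $q$ in products of Lebesgue-orthonormal Legendre polynomials. Their squares sum to at most $((k+1)^2/2)^d$ on $S$. Cauchy–Schwarz and the lower bound on the density give the claim.

Finally, $|b_k(t)|$ is the maximum of $|q(t)|$ over the unit $L^2(\mu)$ ball of $\Pi_k$, and likewise for $\partial_1b_k(t)$. ∎

**Lemma A.2.** *Let $D=\max_{\tau\in S}e^{\kappa|L(\tau)|/2}$. Then $\mathbb ED^2\le2^dB$, and*
$$|P_k(L(t))|\le\rho(t)^kD,\qquad |\partial_1[P_k(L(t))]|\le k^2\rho(t)^kD.$$

*Proof.* The maximum defining $D$ is attained at a vertex of $S$, which gives the first claim. The map $s(z)=(2\kappa/\pi)\arctan z$ sends the unit disc onto the strip $|\operatorname{Re}s|<\kappa/2$. For real $l$, the left side of (4) is therefore bounded by $e^{\kappa|l|/2}$. Cauchy's inequality gives $|P_k(l)|\le e^{\kappa|l|/2}$.

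Thus $\tau\mapsto P_k(L(\tau))$ belongs to $\Pi_k$ and is bounded by $D$ on $S$. Apply Lemma A.1. ∎

### A.2 Proof of Proposition 2.6

Set $z=u(\phi)$ and $l=L(t)$ in (4), and do the same in its derivative with respect to $l$. This gives
$$Y(t)^\phi=\sum_ku^kP_k(L(t)),\qquad \varepsilon_1Y(t)^\phi=\sum_{k\ge1}\omega_k\,\partial_1[P_k(L(t))].\tag{A1}$$
The second identity is immediate at $\phi=0$.

We have $|\omega_k|\le C|u|^{k-1}$ and $\gamma<1$. By Lemma A.2, both series are absolutely bounded by $CD$, so we may take expectations term by term. The expectation of a random element of $\Pi_k$ lies in $\Pi_k$. Independence gives the formula for the conditional mean. This proves (i).

The lemmas also give $|\psi|+|\psi^*|\le CD$, so both variances are finite. For $q\in\Pi_k$,
$$\mathbb E[K_k(t,T)q(T)]=q(t),\qquad \mathbb E[\partial_1K_k(t,T)q(T)]=\partial_1q(t).$$
Apply these identities conditionally on $(a,\varepsilon)$, with $q=P_k(L(\cdot))$, and sum using (A1). ∎

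### A.3 Proof of Theorem 5.1

Choose $\bar\gamma\in(0,1)$ with $\gamma\le\bar\gamma$ on $\mathcal K$. By Lemma A.1,
$$\sup_{\mathcal K}\big(|u^kb_k(t)|+|\omega_k\partial_1b_k(t)|\big)\le C(k+1)^{d+2}\bar\gamma^k.\tag{A2}$$

Let $\hat\Gamma_k=\mathbb E_n[b_k(T)b_k(T)^\top]$ and $U_k=\mathbb E_n[b_k(T)e_k]$. Since $\mathbb E[e_k\mid T]=0$, the two lemmas give
$$\mathbb E\|\hat\Gamma_J-I\|^2\le\frac{C(J+1)^{4d}}n,\qquad \mathbb E|U_k|^2\le\frac{C(k+1)^{2d}}n.\tag{A3}$$
Each $\hat\Gamma_k$ with $k\le J$ is a principal submatrix of $\hat\Gamma_J$. Hence $\max_{k\le J}\|\hat\Gamma_k-I\|=o_p(1)$. We work on the event that this maximum is at most $1/2$.

Because $m_k\in\Pi_k$, we have exactly $\hat m_k-m_k=b_k^\top\hat\Gamma_k^{-1}U_k$. Therefore
$$\hat G-G=\sum_{k\le J}u^kb_k(t)^\top\hat\Gamma_k^{-1}U_k-\sum_{k>J}u^km_k(t).$$
The last sum is $O(\bar\gamma^J)=o(n^{-1/2})$. By (A2) and (A3),
$$\mathbb E\sum_{k\ge k_0}\sup_{\mathcal K}|u^kb_k(t)|\,|U_k|\le\frac C{\sqrt n}\sum_{k\ge k_0}(k+1)^{2d+2}\bar\gamma^k\qquad\text{for every }k_0\ge0.\tag{A4}$$
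Taking $k_0=0$ gives the root-$n$ bound. It also shows that replacing $\hat\Gamma_k^{-1}$ by $I$ costs $o_p(n^{-1/2})$. Taking $k_0=J+1$ lets us complete the series, so that
$$\hat G-G=\sum_{k\ge0}u^kb_k(t)^\top U_k+o_p(n^{-1/2})\quad\text{uniformly on }\mathcal K.$$
The same argument applies to $\hat N$, with $\omega_k\partial_1b_k(t)$ in place of $u^kb_k(t)$.

Jensen's inequality gives $G\ge\exp(\phi\,\mathbb EL(t))\ge c$, and we also have $|N|\le C$. Linearising the ratio gives the expansion for $\hat\theta$. All constants depend on $F$ only through $\kappa$ and $B$.

Every finite partial sum of the linear process converges in $C(\mathcal K)$ by the multivariate central limit theorem. By (A4), the remaining terms are small uniformly in $n$. The same bound makes the limiting Gaussian series converge. Weak convergence follows from the approximation theorem (Billingsley, 1999, Theorem 3.2).

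For each fixed $k$, the $k$th term of $\hat\xi$ converges in empirical $L^2$ norm to that of $\xi$, by consistency of finite-dimensional least squares. Regression residuals have empirical norm at most $(\mathbb E_nD^2)^{1/2}$. The $k$th term of $\hat\xi$ therefore has empirical norm at most $O_p(1)(k+1)^{2d+2}\bar\gamma^k$, simultaneously for $k\le J$. These bounds are summable, so $\mathbb E_n(\hat\xi-\xi)^2\to_p0$. ∎

### A.4 Proof of Theorem 2.7

We use Le Cam's two-point argument. Suppose $F_0$ and $F_1$ lie in the class, and the laws of one observation have $\chi^2$ divergence at most $1/(2n)$. The laws of the samples then have divergence at most $e^{1/2}-1<1$, and so total variation distance below $1/2$. It follows that
$$R_n\ge\tfrac12|\theta^{F_1}-\theta^{F_0}|.$$

**Part (i).** The upper bound is Theorem 5.1. For the lower bound, put mass $1-p$ at the origin and mass $p$ at the point with $a=0$ and $\varepsilon=(h,0,\dots,0)$, for a small fixed $h>0$. The target has a nonzero derivative in $p$. Compare $p=1/2$ with $p=1/2+cn^{-1/2}$.

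The remaining lower bounds share one construction.

**Step 1: A perturbation.** Fix $\kappa<\kappa_1<\kappa_2$, and put $\tilde u(s)=\tan(\pi s/(2\kappa_2))$. On the strip $|\operatorname{Re}s|\le\kappa_1$, both $\tilde u(s)$ and $\tilde u(s)/s$ are holomorphic and bounded. On $|\operatorname{Re}s|\le\kappa_2/2$, we have $|\tilde u|\le1$.

Take $k\ge1$ and $h\in(0,1]$, and put $\ell=h(k+2)$. Take $q(\tau)=\sum_\alpha q_\alpha\tau^\alpha\in\Pi_k$ with $\|q\|\le C$ and $\sum_\alpha|q_\alpha|\le C^k$. With $\sigma(z)=\sinh(z)/z$, define
$$H(s,v)=e^{s^2}\,\tilde u(s)^k\,q(v/s)\prod_{j=1}^d\sigma(hv_j)^{k+2}.$$
We claim that $H(s,v)=\iint e^{sa+v^\top\varepsilon}\nu(a,\varepsilon)\,da\,d\varepsilon$ for $|\operatorname{Re}s|<\kappa_1$, where $\nu$ is real and
$$\iint\nu=0,\qquad |\nu(a,\varepsilon)|\le C^kh^{-k-d}e^{-\kappa_1|a|}\mathbf 1\{|\varepsilon|_\infty\le\ell\}.\tag{A5}$$

Expand $q$ in monomials. For $|\alpha|\le k$, the function $e^{s^2}\tilde u(s)^ks^{-|\alpha|}$ is holomorphic and bounded by $C^ke^{-(\operatorname{Im}s)^2}$ on $|\operatorname{Re}s|\le\kappa_1$. Fourier inversion along the lines $\operatorname{Re}s=\pm\kappa_1$ shows that it is the two-sided Laplace transform of a real function bounded by $C^ke^{-\kappa_1|a|}$.

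Next, $\sigma(hy)^{k+2}$ is the Laplace transform of the density $\beta$ of a sum of $k+2$ independent uniform variables on $[-h,h]$. The derivative of each uniform density is a measure of total variation $1/h$. For $i\le k$, the function $y^i\sigma(hy)^{k+2}$ is thus the transform of $(-1)^i\beta^{(i)}$, which is supported on $[-\ell,\ell]$ and bounded by $h^{-i-1}$.

Multiplying these transforms and summing over $\alpha$ gives the bound in (A5). The integral of $\nu$ vanishes because $H(s,0)=e^{s^2}\tilde u(s)^kq(0)$ is zero at $s=0$.

**Step 2: Two similar distributions of the data.** For the class $\mathcal F$, take the density
$$f_*\propto e^{-\kappa_1|a|-M|\varepsilon|_1},\qquad M>\kappa\bar t.$$
For $\mathcal F_{\bar\varepsilon}$, take
$$f_*\propto e^{-\kappa_1|a|}\mathbf 1\{|\varepsilon|_\infty\le\bar\varepsilon\}.$$
Choose $p\in(0,1)$ such that
$$1+2p\iint e^{\kappa(|a|+|\varepsilon|_1)}f_*\le B.$$
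Set $F_0=(1-p)\delta_0+pf_*$ and $F_1=F_0+\eta\nu$. Both are probability distributions in the class, with bounded $G$ and $N$ at the target, provided that
$$\eta|\nu|\le pf_*.\tag{A6}$$

Fix $\tau\in S$. Under $F_0$, the absolutely continuous part of the law of $L(\tau)$ has density at least $cp\,e^{-\kappa_1|l|}$. Let $\nu_\tau$ be the signed density of $a+\varepsilon^\top\tau$ under $\nu$. Its Laplace transform is
$$H(s,s\tau)=e^{s^2}\tilde u(s)^kq(\tau)\prod_j\sigma(hs\tau_j)^{k+2}.$$
On the lines $\operatorname{Re}s=\pm\kappa_1/2$, we have $|\tilde u|\le1$. Also, $|\sigma(z)|\le e^{|\operatorname{Re}z|}$ everywhere. Plancherel's theorem on these two lines gives
$$\int\nu_\tau(l)^2e^{\kappa_1|l|}\,dl\le Ce^{\kappa_1d\ell}.$$
Averaging over $\tau$, the divergence for one observation satisfies
$$\chi^2\le C\eta^2p^{-1}e^{\kappa_1d\ell}.\tag{A7}$$

**Step 3: Separation when $\gamma>1$.** Take $\kappa_2$ close enough to $\kappa$ that $\tilde\gamma:=|\tilde u(\phi)|\rho(t)>1$. Let
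$$q(\tau)=(\tau_1-t_1)Q(\tau).$$
Here $Q=1$ if $t\in S$. Otherwise, $Q(\tau)=\mathrm{Ch}_{k-1}(\tau_j)$ for a coordinate with $|t_j|=|t|_\infty$. The absolute coefficients of $\mathrm{Ch}_k$ sum to at most $(1+\sqrt2)^k$, so $q$ is admissible in Step 1. Moreover,
$$q(t)=0,\qquad |\partial_1q(t)|\ge\rho(t)^{k-1}/2.$$

The perturbation changes $G$ by $\eta H(\phi,\phi t)=0$. It changes $N$ by $\eta\,\partial_{v_1}H(\phi,\phi t)$. Since $\sigma\ge1$ on the real line,
$$|\theta^{F_1}-\theta^{F_0}|\ge c\,\eta\,\tilde\gamma^k.\tag{A8}$$

**Part (ii).** Fix $h$ so small that $\tilde\gamma e^{-\kappa_1dh/2}>1$. Take $\eta=cn^{-1/2}e^{-\kappa_1d\ell/2}$, so that (A7) is at most $1/(2n)$.

By (A5), condition (A6) holds whenever $C_1^k\le\sqrt n$, for a constant $C_1$. We may therefore take $k=\lfloor\delta_0\log n\rfloor$ with $\delta_0>0$ small. Then (A8) is at least
$$cn^{-1/2}\big(\tilde\gamma e^{-\kappa_1dh/2}\big)^k,$$
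which exceeds $n^{-1/2}$ by a positive power of $n$.

**Part (iii), lower bound.** For $\delta_0\in(0,1)$, take
$$k=\Big\lfloor\frac{(1-\delta_0)\log n}{2\log\log n}\Big\rfloor,\qquad h=\frac{\bar\varepsilon}{k+2},\qquad \eta=cn^{-1/2}.$$
Now $\ell=\bar\varepsilon$ and $C^kh^{-k-d}=n^{(1-\delta_0)/2+o(1)}$. Thus (A6) holds for large $n$, and (A7) is at most $1/(2n)$. By (A8), $\sqrt nR_n\ge c\tilde\gamma^k$. Letting $\delta_0\downarrow0$ and $\kappa_2\downarrow\kappa$ gives the stated exponent.

**Part (iii), upper bound.** Let $|\phi|<\kappa/2$, fix $\delta_0>0$, and put
$$j_n=\Big\lceil\frac{(1+\delta_0)\log n}{2\log\log n}\Big\rceil.$$
Modify the ordinary estimator by using degree $\min(k,j_n)$ in the $k$th regression.

Fix $r\in(|u|,1)$. Differentiating (4) in $l$ and applying Cauchy's inequality on $|z|=r$ gives
$$|P_k^{(j)}(l)|\le r^{-k}C^je^{\kappa|l|/2}.$$
In the expansion
$$m_k(\tau)=\sum_j\frac{\mathbb E[P_k^{(j)}(a)(\varepsilon^\top\tau)^j]}{j!},$$
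the $j$th term and its derivative are therefore bounded by $r^{-k}C^{j+1}/j!$ on $S\cup\{t\}$. The same bounds justify taking expectations in (A1). They also show that the terms with $k>J$ contribute $O((|u|/r)^J)=o(n^{-1/2})$.

For $k>j_n$, write $m_k$ as an element of $\Pi_{j_n}$ plus a remainder. The remainder and its derivative are at most $r^{-k}C^{j_n}/j_n!$. Least squares reproduces the first part and contracts the empirical norm of the second. On the event used in Section A.3, Lemma A.1 then shows that the fitted remainder and its derivative at $t$ obey the same bound, with a larger $C$.

Summing with weights $u^k$ or $\omega_k$, the approximation error is at most
$$C^{j_n}/j_n!=n^{-(1+\delta_0)/2+o(1)}.$$
As in (A3) and (A4), the stochastic error is $O_p(n^{-1/2})$ times
$$\sum_k|u|^k\rho^{\min(k,j_n)}(j_n+1)^{2d+2}\le Cj_n^{2d+3}\gamma^{j_n}.$$
These bounds are uniform over the class. Since $G\ge c$ and $|N|\le C$, they pass to the ratio. Let $\delta_0\downarrow0$.

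**Part (iv).** Here $d=1$ and $0<|\phi|\le\kappa/2$. Fix a large $k$, and use Steps 1 and 2 for $\mathcal F_{\bar\varepsilon}$ with
$$\kappa_1=\kappa\Big(1+\frac1k\Big),\quad \kappa_2=\kappa\Big(1+\frac2k\Big),\quad h=\frac{\bar\varepsilon}{k+2},\quad q=\mathrm{Ch}_k.$$
We can take $p=c/k$. The constant in (A7) remains independent of $k$, so we can take $\eta=c(kn)^{-1/2}$. The constant in (A5) now depends on $k$, but (A6) still holds for all large $n$ because $k$ is fixed.

Evaluating $H$ at $(\phi,\phi t)$, we have
$$\theta^{F_1}-\theta^{F_0}=\eta\,\big(\partial_vH-\theta^{F_0}H\big)/G^{F_1}.$$
Here $G^{F_1}\le C$ and $|\theta^{F_0}|\le\bar\varepsilon$. The logarithmic derivative of $\sigma(hv)^{k+2}$ is also at most $\bar\varepsilon$ in absolute value. Hence
$$|\theta^{F_1}-\theta^{F_0}|\ge c\eta\,|\tilde u(\phi)|^k\big(|\mathrm{Ch}_k'(t)|-C\rho^k\big).$$

For $|t|\ge1$, we have $|\mathrm{Ch}_k'(t)|\ge k\rho^{k-1}$. For $t=\cos\vartheta\in(-1,1)$, we have $\mathrm{Ch}_k'(t)=k\sin(k\vartheta)/\sin\vartheta$, which is at least $ck$ in absolute value for infinitely many $k$. Finally, $\gamma=1$ gives $|\tilde u(\phi)|^k\rho^k=(1-O(1/k))^k\ge c$.

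Thus $\liminf_n\sqrt nR_n\ge c\sqrt k$ for infinitely many $k$. ∎

### A.5 Proof of Corollary 3.1

At $\phi=1$, we have $\partial_tG=N$ and $\partial_t\hat G=\hat N$. By Theorem 5.1, estimated profit and its derivative converge uniformly on $I$ at rate root-$n$. Hence $\hat t$ is consistent, and it is interior with probability tending to one.

Its first-order condition gives $\Phi'(\hat t)=O_p(n^{-1/2})$. By Lemma A.1, the series for $G$ can be differentiated repeatedly, so $\Phi$ is smooth. Both claims follow by Taylor expansion at $t^*$. ∎

### A.6 Proof of Proposition 4.1

Conditionally on $V$, apply Proposition 2.6(ii) with coefficients $(a+\varepsilon c(V),\varepsilon h(V))$, design $W$ and target $t_V$. The constants in $|\psi|+|\psi^*|\le CD$ can be chosen independently of $V$, and $\mathbb ED^2\le2B$. Average over $V$. ∎

### A.7 Proof of Theorem 5.2

**Part (i).** Put $a'=a+\varepsilon V$, so that $\log Y=a'+\varepsilon W$ and $L(t)=a'+\varepsilon(t-V)$. Let $D$ be the envelope of Lemma A.2 for $(a',\varepsilon)$. It is independent of $Z$. Write $\rho_*=\rho(|t|+\bar v)$.

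The reproducing property, applied conditionally on $(a',\varepsilon,V)$, gives $\operatorname{tr}A_k=\mathbb EP_k(L(t))$. As in Section A.2,
$$G=\sum_ku^k\operatorname{tr}A_k,\qquad |\operatorname{tr}A_k|\le C\rho_*^k.$$

Write $\tilde O_p(x)$ for $O_p(J^Cx)$, and put $\epsilon_n=n^{-1/4-\delta}$. Increasing $|y|$ by $J^{-2}$ multiplies $\rho(y)$ by at most $1+C/J$. For degrees up to $2J$, Lemma A.1 therefore survives such a change of argument, with larger constants. Each further derivative costs a factor $(k+1)^2$.

*Step 1: The adjusted first stage.* Let $\Delta^0=\hat W-W$ and $b=b_{2J}$. By B3, $\max_i|\Delta_i^0|=O_p(n^{-\delta})$. Together with (A3), this gives $\mathbb E_n[b(\hat W)b(\hat W)^\top]=I+o_p(1)$.

Since $T=\hat W+V-\Delta^0$ and $\hat W$ lies in the span of the regressors,
$$\tilde W=\hat W+b(\hat W)^\top\hat\alpha,\qquad \hat\alpha=\big(\mathbb E_n[b(\hat W)b(\hat W)^\top]\big)^{-1}\mathbb E_n[b(\hat W)(V-\Delta^0)].$$
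Because $\mathbb E[V\mid Z]=0$, we have $\hat\alpha=\tilde O_p(\epsilon_n)$. Put $\Delta=\tilde W-W$. Then
$$\max_i|\Delta_i|=\tilde O_p(n^{-\delta})=o_p(J^{-2}),\qquad \mathbb E_n[D\Delta^2]=\tilde O_p(\epsilon_n^2),\tag{A9}$$
and the same bounds hold for $\Delta^0$. Note that $D\ge1$.

*Step 2: Linearisation.* For $k\le J$, let $f(w)$ be any entry of either matrix
$$b_k(w)b_k(w)^\top,\qquad \rho_*^{-k}\,b_k(w)b_k(t-T+w)^\top P_k(\log Y).$$
For $|w-W|\le J^{-2}$, the functions $f$, $f'$ and $f''$ are bounded by $C(k+1)^CD$.

The function $\lambda(W)=\mathbb E[f'(W)\mid Z]$ is a polynomial in $W$ of degree at most $2k$. This is clear for the first matrix. For the second, $f'(W)$ is an entry of
$$\rho_*^{-k}\big[b_k'(W)b_k(t-V)^\top+b_k(W)b_k'(t-V)^\top\big]P_k(a'+\varepsilon W),$$
and $(a',\varepsilon,V)$ is independent of $Z$. In both cases, $\|\lambda\|\le C(k+1)^C$.

We claim that
$$\mathbb E_nf(\tilde W)=\mathbb E_n[f(W)+\lambda(W)V]+\tilde O_p(\epsilon_n^2).\tag{A10}$$
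By Taylor's theorem and (A9),
$$\mathbb E_nf(\tilde W)=\mathbb E_nf(W)+\mathbb E_n[f'(W)\Delta]+\tilde O_p(\epsilon_n^2).$$
Conditionally on $\hat g$ and the instruments, the variables $f'(W_i)-\lambda(W_i)$ are independent and centred, with variance at most $J^C$. Using $\Delta=\Delta^0+b(\hat W)^\top\hat\alpha$, we obtain
$$\mathbb E_n[(f'(W)-\lambda(W))\Delta]=\tilde O_p(n^{-1/2}\epsilon_n).$$
By (A9) and Cauchy–Schwarz,
$$\mathbb E_n[\lambda(W)\Delta]=\mathbb E_n[\lambda(\hat W)\Delta]+\tilde O_p(\epsilon_n^2).$$
The residual in step 2 of the estimator is $V-\Delta$, and $\lambda$ has degree at most $2J$. The normal equations therefore give
$$\mathbb E_n[\lambda(\hat W)\Delta]=\mathbb E_n[\lambda(\hat W)V]=\mathbb E_n[\lambda(W)V]+\tilde O_p(n^{-1/2}\epsilon_n).$$
The last equality uses $\mathbb E[V\mid Z]=0$.

Since $n^{-1/2}\le\epsilon_n$, this proves (A10). Each remainder was bounded either by a common random variable or through a conditional second moment. There are only $O(J^3)$ entries in all, so (A10) holds simultaneously for all of them.

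*Step 3: Summation.* Define
$$\tilde\Gamma_k=\mathbb E_n[b_k(\tilde W)b_k(\tilde W)^\top],\qquad \tilde A_k=\mathbb E_n[b_k(\tilde W)b_k(t-\tilde V)^\top P_k(\log Y)].$$
Then $\hat G=\sum_{k\le J}u^k\operatorname{tr}(\tilde\Gamma_k^{-1}\tilde A_k)$. By (A10), both $\tilde\Gamma_k-I$ and $\rho_*^{-k}(\tilde A_k-A_k)$ are $\tilde O_p(n^{-1/2})$. Expanding the inverse and applying (A10) again gives
$$\begin{aligned}\operatorname{tr}(\tilde\Gamma_k^{-1}\tilde A_k)-\operatorname{tr}A_k&=\operatorname{tr}(\tilde A_k-A_k)-\operatorname{tr}\big((\tilde\Gamma_k-I)A_k\big)+\rho_*^k\,\tilde O_p(n^{-1})\\&=\mathbb E_n\zeta_k+\rho_*^k\,\tilde O_p(\epsilon_n^2).\end{aligned}$$

We have $\mathbb E\zeta_k=0$ and $\|\zeta_k\|_{L^2}\le C(k+1)^C\rho_*^k$. Also, $|u|\rho_*<1$ and $J^C\epsilon_n^2=o(n^{-1/2})$. Summing over $k$ yields
$$\hat G-G=\mathbb E_n\sum_ku^k\zeta_k+o_p(n^{-1/2}).$$
Replacing $b_k$ by $b_k'$ in the factor that contains $t$, and $u^k$ by $\omega_k$, gives the corresponding expansion for $\hat N$. The delta method and the central limit theorem give the stated limit.

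For the variance, each fixed term of the sample analogue is consistent in empirical $L^2$ norm, by (A9) and the law of large numbers. Least squares contracts empirical norms, and $\tilde V$ is bounded with probability tending to one. The $k$th term thus has empirical norm at most $O_p(1)(k+1)^C\bar\gamma^k$, simultaneously for $k\le J$, for any fixed $\bar\gamma\in(\gamma_{IV},1)$. Conclude as in Section A.3.

**Part (ii).** Take $g(z)=z$, and let $V=\pm\bar v$ with equal probability. Choose the value $v_*$ of $V$ for which $|t-v_*|=|t|+\bar v$.

Given $V=v_*$, let $(a',\varepsilon)$ have law $F_0$ or $F_1$ from Section A.4, constructed for the target $t-v_*$. Use the construction of part (ii) if $\gamma_{IV}>1$, and that of part (iv) if $\gamma_{IV}=1$. Given the other value of $V$, set $(a',\varepsilon)=0$.

Both models satisfy B1 and B2. The data are equivalent to $(Y,W,V)$, and the divergence is half that of the original pair. The target becomes $N^{F_i}/(1+G^{F_i})$. The separation calculations of Section A.4 apply to this ratio with different constants. Hence $\sqrt n$ times the minimax error diverges. ∎
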